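\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Local and global maximality]{Local and Global Maximality of
Plurisubharmonic Functions in Hilbert and Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every infinite-dimensional complex Hilbert space carries a real-analytic
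plurisubharmonic function that is locally maximal but not maximal. This
answers a question of \AA hag, Czy\.z, Per\"al\"a and Virtanen. We prove a
local-to-global theorem that contains their boundedness and compactness
criteria and requires no regularity of the function. For a $C^2$ function
$u$ that is bounded on one side, it suffices that the second min-max value
of the Levi operator grow sublinearly in $|u|$. Linear growth does not
suffice, however small the slope. We also prove that the local-to-global
principle for bounded functions holds in a Banach space exactly when the
space has the analytic Radon--Nikod\'ym property. Finally, viscosity
solutions of the least eigenvalue equation need not be locally maximal,
whereas test functions of class $C^{1,1}$ characterize local maximality
among locally uniformly continuous plurisubharmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

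Maximal plurisubharmonic functions go back to Sadullaev~\cite{Sad81} in
1981. By the work of Bedford and Taylor~\cite{BT76,BT82}, a locally bounded
plurisubharmonic function on a domain in $\C^n$ is maximal exactly when
$(dd^cu)^n=0$. For such functions, maximality is therefore a local property.
In infinite dimensions this argument is not available, and a continuous
function need not be bounded on closed bounded sets.

Let $\Omega$ be an open subset of a complex Banach space and let
$u\in\PSH(\Omega)$. A \emph{comparison set} is a nonempty bounded open set
$G$ with $\overline G\subset\Omega$. A \emph{competitor} for $u$ on $G$ is a
function $v\in\PSH(G)$ such that
\[
\limsup_{G\ni z\to\xi}v(z)\le u(\xi)\qquad(\xi\in\partial G).
\]
The function $u$ is \emph{maximal} if $v\le u$ for all competitors on all
comparison sets. It is \emph{locally maximal} if $\Omega$ is covered by open
sets on which it is maximal.

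In 2026, \AA hag, Czy\.z, Per\"al\"a and Virtanen~\cite{ACPV} studied these
notions for $u\in\PSH(\Omega)\cap C^2(\Omega)$ in a Hilbert space $H$, in
terms of the Levi operator $L_u$. They proved
\cite[Corollary~4.5]{ACPV} that
\begin{equation}\label{eq:local}
u\text{ is locally maximal}\quad\Longleftrightarrow\quad
\inf\sigma(L_u(a))=0\quad(a\in\Omega).
\end{equation}
The quantity on the right is their Fujii--Seo determinant density. To state
their global results, assume $\dim H\ge2$ and denote the second min-max
value of a bounded self-adjoint operator $A$ by
\[
\lambda_2(A):=\sup_{\ell\in H^*}\
\inf\{\langle Ah,h\rangle:\|h\|=1,\ \ell(h)=0\}.
\]
They showed that a locally maximal $C^2$ function is maximal if it is bounded
on the closure of each comparison set \cite[Theorem~4.4]{ACPV}. They also
showed that $\lambda_2(L_u)\equiv0$ implies maximality
\cite[Theorem~4.6]{ACPV}, which covers compact Levi operators in infinite
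dimensions. They asked whether local maximality alone is enough
\cite[Question~7.1]{ACPV}, and whether \eqref{eq:local} extends to continuous
functions in the viscosity sense \cite[Question~7.2]{ACPV}.

There is related recent work in finite dimensions. Do and
Pham~\cite{DP26a,DP26b} proved that maximality is local for several classes
of unbounded functions, including those with analytic singularities.
Nguyen Quang Dieu and Nguyen Thi Minh Thao~\cite{NN26} showed that, for
locally bounded functions on complex manifolds, a failure of locality
produces a compact pseudoconcave set. The obstruction found here is of a
different kind: it comes from the noncompactness of bounded sets.

Our first theorem contains both global results of~\cite{ACPV} quoted above.

\begin{maintheorem}\label{main:global}
Let $\Omega$ be an open subset of a complex Hilbert space of dimension at
least two, and let $u\in\PSH(\Omega)$. Suppose that for each comparison set
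$G$ there are a real function $g\in C^2(G)\cap C(\overline G)$ and a number
$\kappa\in\{-1,0,1\}$ with the following property. For every $\eps>0$ there
is a constant $C_\eps$ such that
\begin{equation}\label{eq:hyp}
|u-g|\le C_\eps+\eps\kappa g\ \text{ on }\overline G,
\qquad
\lambda_2(L_g)\le C_\eps+\eps\kappa g\ \text{ on }G.
\end{equation}
Then $u$ is maximal if and only if it is locally maximal. The hypothesis
holds on $G$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $u$ is bounded on $\overline G$.
\item $u\in C^2(\Omega)$, and $\lambda_2(L_u)$ is bounded on $G$.
\item $u\in C^2(\Omega)$, $u$ is bounded above or bounded below on $G$, and
for every $\eps>0$ the function $\lambda_2(L_u)-\eps|u|$ is bounded above
on $G$.
\end{enumerate}
\end{maintheorem}

Case (a) removes all regularity, even continuity, from the local-to-global
part of \cite[Theorem~4.4]{ACPV}. Case (b) replaces the vanishing of
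$\lambda_2(L_u)$ by its boundedness. In cases (b) and (c), maximality is thus
equivalent to $\inf\sigma(L_u)\equiv0$. The proof combines an estimate for
competitors (Lemma~\ref{lem:apriori}) with a comparison principle for
competitors that exceed $u$ by a bounded amount
(Proposition~\ref{prop:bounded}).

\begin{maintheorem}\label{main:counter}
Let $H$ be an infinite-dimensional complex Hilbert space.
\begin{enumerate}[\upshape(1)]
\item There is a nonnegative real-analytic function $u\in\PSH(H)$ that is
locally maximal but not maximal.
\item There is a bounded domain $\Omega\subset H$ such that, for every
$\eps>0$ and $\kappa\in\{-1,1\}$, some real-analytic $u\in\PSH(\Omega)$
satisfies
\[
\kappa u>0,\qquad \lambda_2(L_u)\le\eps|u|\qquad\text{on }\Omega
\]
and is locally maximal but not maximal.
\end{enumerate}
\end{maintheorem}

Part (1) answers \cite[Question~7.1]{ACPV} in the negative. Part (2) shows
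that the growth condition in Theorem~\ref{main:global} is sharp: it cannot be
imposed for just one $\eps$, however small. It also shows that neither the
upper nor the lower bound in (a) can be omitted. Both parts come from a
holomorphic automorphism of $H$ that maps the Siegel domain onto a bounded
domain (Theorem~\ref{thm:auto}).

A complex Banach space $X$ has the \emph{analytic Radon--Nikod\'ym property}
of Bukhvalov and Danilevich~\cite{BD82} if every bounded holomorphic map from
the unit disc $\D$ to $X$ has radial limits almost everywhere. Reflexive
spaces and $L^1$ have this property, and $c_0$ does not. It describes exactly
the spaces in which case (a) of Theorem~\ref{main:global} is valid.

\begin{maintheorem}\label{main:banach}
For a nonzero complex Banach space $X$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $X$ has the analytic Radon--Nikod\'ym property.
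\item A locally maximal plurisubharmonic function on an open subset of $X$
is maximal whenever it is bounded on the closure of each comparison set.
\item Every locally maximal Lipschitz plurisubharmonic function on $X$ is
maximal.
\end{enumerate}
\end{maintheorem}

One direction uses the variational principle of Ghoussoub, Lindenstrauss and
Maurey~\cite{GLM89,GM89}. For the other, we attach an extremal function to a
bounded holomorphic disc whose radial limits fail to exist on a set of
positive measure.

For the last theorem, we say that $\phi$ \emph{touches $u$ from below} at $a$
if $\phi\le u$ near $a$ and $\phi(a)=u(a)$. Touching from above is defined
likewise. A continuous function $u$ is a \emph{viscosity solution} of
$\inf\sigma(L_u)=0$ if, for $\phi$ of class $C^2$, the number
$\inf\sigma(L_\phi(a))$ is nonnegative when $\phi$ touches $u$ from above at
$a$, and nonpositive when $\phi$ touches $u$ from below at $a$. We call
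$\phi$ \emph{strongly plurisubharmonic} if $\phi-c\|z\|^2$ is
plurisubharmonic for some $c>0$. The class $C^{1,1}$ consists of the
functions with Lipschitz gradient.

\begin{maintheorem}\label{main:viscosity}
Let $H$ be an infinite-dimensional complex Hilbert space.
\begin{enumerate}[\upshape(1)]
\item There is a viscosity solution $u\in\PSH(H)\cap C^{1,1}(H)$ of
$\inf\sigma(L_u)=0$ that is not maximal on any nonempty open set.
\item A locally uniformly continuous plurisubharmonic function on an open
subset of $H$ is locally maximal if and only if at no point is it touched
from below by a strongly plurisubharmonic function of class $C^{1,1}$.
\end{enumerate}
\end{maintheorem}

Thus the first part of \cite[Question~7.2]{ACPV} has a negative answer for
the usual viscosity formulation, and (2) provides a substitute.
Example~\ref{ex:continuous} shows that (2) fails for functions that are
merely continuous.

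Section~2 collects the preliminaries. Theorem~\ref{main:global} is proved in
Section~3, and the examples of Theorem~\ref{main:counter} are constructed in
Section~4. Sections~5 and~6 contain the proofs of
Theorems~\ref{main:banach} and~\ref{main:viscosity}. Section~7 records two
questions that we leave open.

\section{Plurisubharmonic functions and variational principles}

Let $X$ be a nonzero complex Banach space and let $\Omega\subset X$ be open.
The class $\PSH(\Omega)$ consists of the upper semicontinuous functions
$\Omega\to[-\infty,\infty)$ that satisfy the submean inequality on closed
affine discs in $\Omega$ and are not identically $-\infty$ on any component.
This is a local condition. The composition of such a function with a
holomorphic map $\D\to\Omega$ is subharmonic or identically $-\infty$. We
refer to~\cite{Muj86} for background.

For a real $C^2$ function $\phi$ on an open subset of a Hilbert space,
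$D'\phi$ denotes the complex-linear part of the differential. The Levi
operator $L_\phi(a)$ is the bounded self-adjoint operator determined by
\[
4\langle L_\phi(a)h,h\rangle=D^2\phi(a)(h,h)+D^2\phi(a)(ih,ih).
\]
Thus $L_{\|\cdot\|^2}=I$. The following facts are standard (compare
\cite[Sections~3 and~4]{ACPV}).

\begin{lemma}\label{lem:basic}
Let $G\subset X$ be bounded and open, and let $v\in\PSH(G)$.
\begin{enumerate}[\upshape(1)]
\item If $\limsup_{z\to\xi}v(z)\le M$ for all $\xi\in\partial G$, then
$v\le M$.
\item If $v$ is a competitor for $u\in\PSH(\Omega)$ on $G$, then the function
$V$ equal to $\max\{u,v\}$ on $G$ and to $u$ on $\Omega\setminus G$ belongs
to $\PSH(\Omega)$.
\item If $X$ is a Hilbert space and a $C^2$ function $\phi$ touches $v$ from
above at $a\in G$, then $L_\phi(a)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the planar maximum principle on complex lines. In (2), the
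boundary condition makes $V$ upper semicontinuous. The submean inequality on
small discs is clear at points of $G$, and at the other points it follows
from $V\ge u$. In (3), $\phi$ satisfies the submean inequality on small discs
centered at $a$, and Taylor's formula gives the claim.
\end{proof}

We call $V$ the \emph{gluing} of $u$ and $v$. A function $w$ on a set $B$ has
a \emph{strong maximum} at $a\in B$ if
$\sup_{B\setminus B(a,r)}w<w(a)$ for every $r>0$. We shall use two known
variational principles.

\begin{theorem}\label{thm:variational}
Let $B$ be a closed ball in $X$, let $w\colon B\to\mathbb R$ be bounded and
upper semicontinuous, and let $\eps>0$.
\begin{enumerate}[\upshape(1)]
\item \textup{(Stegall~\cite{Ste78})} If $X$ is a Hilbert space, there is a
continuous real-linear functional $\psi$ with $|\psi|\le\eps$ on $B$ such
that $w+\psi$ has a strong maximum on $B$.
\item \textup{(Ghoussoub, Lindenstrauss and Maurey~\cite{GLM89,GM89}; see
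also~\cite{DG01})} If $X$ has the analytic Radon--Nikod\'ym property, the
same holds with a Lipschitz function $\psi\in\PSH(X)$.
\end{enumerate}
\end{theorem}

Part (2) is needed only for the implication (1)$\Rightarrow$(2) of
Theorem~\ref{main:banach}.

\section{Criteria for maximality}

In this section we prove Theorem~\ref{main:global}. As in the
finite-dimensional argument of~\cite{DP26a}, we separate two tasks: bounding
$v-u$, and showing that a bounded difference is nonpositive. We begin with
the second. Since $u$ may be discontinuous, we regularize the difference.
The same device is used on manifolds in~\cite{NN26}, where compactness
supplies a maximum point.

\begin{proposition}\label{prop:bounded}
Let $X$ be a Hilbert space or, more generally, a Banach space with the
analytic Radon--Nikod\'ym property. Let $u\in\PSH(\Omega)$ be locally
maximal, and let $v$ be a competitor for $u$ on a comparison set $G$. If
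$v\le u+M$ on $G$ for some constant $M\ge0$, then $v\le u$ on $G$.
\end{proposition}

\begin{proof}
Let $V$ be the gluing of $u$ and $v$. Put $w:=V-u$ on
$G\cap\{u>-\infty\}$ and $w:=0$ on the rest of $X$. Then $0\le w\le M$, and
$V=u+w$ everywhere in $\Omega$. Suppose that $d:=\sup w>0$. The upper
semicontinuous regularization $w^*$ vanishes outside $\overline G$.

Let $B$ be a closed ball containing $\overline G$ in its interior. By
Theorem~\ref{thm:variational}, there is a continuous $\psi\in\PSH(X)$ with
$|\psi|\le d/3$ on $B$ such that $w^*+\psi$ has a strong maximum at some
$a\in B$. Its value $m$ is at least $2d/3$. Hence $w^*(a)\ge d/3$, and
$a\in\overline G\subset\Omega$.

Choose $r>0$ such that $\overline{B(a,r)}$ lies in $B$ and in an open set on
which $u$ is maximal. Then
\[
m':=\sup_{\partial B(a,r)}(w^*+\psi)<m.
\]
The plurisubharmonic function $V+\psi-m'$ is at most $u$ on
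$\partial B(a,r)$, and therefore also on $B(a,r)$. Take $z_k\to a$ with
$w(z_k)\to w^*(a)$. For large $k$ we have $w(z_k)>0$, so $u(z_k)$ is finite
and $w(z_k)+\psi(z_k)\le m'$. In the limit this gives $m\le m'$, a
contradiction.
\end{proof}

The next lemma bounds the competitors. The use of $\arctan$, and the
restriction to a hyperplane at the contact point, are taken from the proof
of \cite[Theorem~4.6]{ACPV}. We add a weight $p$ and extract a quantitative
conclusion.

\begin{lemma}\label{lem:apriori}
Let $H$ be a Hilbert space with $\dim H\ge2$, let $G\subset B(0,R)$ be open,
and let $g\in C^2(G)\cap C(\overline G)$ be real. Let $\kappa\in\{-1,0,1\}$,
$C\in\mathbb R$ and $0<2\eps R^2<1$. Suppose that
\[
p:=C+\kappa g\ge1\ \text{ on }\overline G,\qquad
\lambda_2(L_g)\le\eps p\ \text{ on }G.
\]
If $v\in\PSH(G)$ and $\limsup_{z\to\xi}v(z)\le g(\xi)$ for all
$\xi\in\partial G$, then
\[
v\le g+p\tan(2\eps R^2)\qquad\text{on }G.
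\]
\end{lemma}

\begin{proof}
Put $w:=\arctan\max\{0,(v-g)/p\}$ on $G$ and $w:=0$ on $H\setminus G$. This
function is bounded. It is upper semicontinuous on $H$ by the boundary
condition, the continuity of $g$ and the inequality $p\ge1$. We must show
that $w\le2\eps R^2$. If this fails, there are $z_0\in G$ and $\delta>2\eps$
with $w(z_0)>\delta R^2$.

By Theorem~\ref{thm:variational}(1), there is a continuous real-linear
functional $\psi$ with $2|\psi|<w(z_0)-\delta R^2$ on $\overline{B(0,R)}$ such
that $w+\delta\|z\|^2+\psi$ attains its maximum $m$ on this ball, at a point
$a$ say. Comparing the values at $a$ and $z_0$ gives $w(a)>0$. In particular,
$a\in G$. Set
\[
\rho(z):=m-\delta\|z\|^2-\psi(z),\qquad
\tau:=\tan\rho(a)=\frac{v(a)-g(a)}{p(a)}>0.
\]
Near $a$ we have $w\le\rho<\pi/2$, with $w(a)=\rho(a)$. Hence
$\phi:=g+p\tan\rho$ touches $v$ from above at $a$, and $L_\phi(a)\ge0$ by
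Lemma~\ref{lem:basic}(3).

Let $h$ be a unit vector with $D'\rho(a)(h)=0$. In the Levi form of
$p\tan\rho$ in the direction $h$, all terms containing a first derivative of
$\rho$ vanish. Since $L_p=\kappa L_g$ and $L_\rho=-\delta I$, we obtain
\begin{equation}\label{eq:contact}
0\le(1+\kappa\tau)\langle L_g(a)h,h\rangle-\delta(1+\tau^2)p(a).
\end{equation}
The factor $1+\kappa\tau$ is positive. This is clear if $\kappa\ge0$. If
$\kappa=-1$, then $g\le C-1$, so $v\le C-1$ by Lemma~\ref{lem:basic}(1), and
$1-\tau=(C-v(a))/p(a)>0$. Taking the infimum over $h$ in
\eqref{eq:contact} now gives
\[
\delta(1+\tau^2)\le(1+\kappa\tau)\frac{\lambda_2(L_g(a))}{p(a)}
\le\eps(1+\tau)\le2\eps(1+\tau^2).
\]
This contradicts $\delta>2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:global}]
A maximal function is locally maximal. Conversely, let $u$ be locally
maximal, and let $v$ be a competitor on a comparison set $G\subset B(0,R)$.
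Take $g$ and $\kappa$ as in \eqref{eq:hyp}. The first inequality there, with
$\eps=1$, shows that $u$ is finite on $\overline G$ and that
\begin{equation}\label{eq:onesided}
\kappa g\ge-C_1,\qquad \kappa u\ge\kappa g-|u-g|\ge-C_1
\qquad\text{on }\overline G.
\end{equation}
Fix $0<\eta<1$ and put
\[
u_\eta:=(1+\eta\kappa)u+\eta C_1.
\]
This function is plurisubharmonic and locally maximal. By
\eqref{eq:onesided} we have $u_\eta\ge u$ on $\overline G$, so $v$ is a
competitor for $u_\eta$. We claim that $v-u_\eta$ is bounded above.

Let $0<\eps<1$ satisfy $2\eps R^2<1$, and set
$g_\eps:=(1+\eps\kappa)g+C_\eps$. By \eqref{eq:hyp}, $u\le g_\eps$ on
$\overline G$, and
\[
\lambda_2(L_{g_\eps})\le(1+\eps\kappa)(C_\eps+\eps\kappa g)
=C_\eps+\eps\kappa g_\eps\qquad\text{on }G.
\]
By \eqref{eq:onesided}, we can choose $C\ge C_\eps/\eps$ with
$C+\kappa g_\eps\ge1$ on $\overline G$. Lemma~\ref{lem:apriori}, applied to
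$g_\eps$, gives a constant $C'$ such that
\[
v-g\le\bigl(\eps+(1+\eps\kappa)\tan(2\eps R^2)\bigr)\kappa g+C'.
\]
The inequality $u\ge g-\eps\kappa g-C_\eps$ gives a constant $C''$ such that
\[
u_\eta-g\ge\bigl(\eta-\eps(1+\eta\kappa)\bigr)\kappa g-C''.
\]
For small $\eps$, the coefficient of $\kappa g$ is smaller in the first
estimate than in the second. Since $\kappa g$ is bounded below, the claim
follows. Proposition~\ref{prop:bounded} yields $v\le u_\eta$ on $G$, and
letting $\eta\searrow0$ gives $v\le u$.

It remains to check \eqref{eq:hyp} in the three special cases. In (a), take
$g=0$ and $\kappa=0$. In (b), take $g=u$ and $\kappa=0$. In (c), take $g=u$,
and choose $\kappa=\pm1$ and $M\ge0$ with $\kappa u\ge-M$ on $\overline G$.
Then $0\le|u|\le\kappa u+2M$, and \eqref{eq:hyp} follows.
\end{proof}

\section{Examples of nonmaximal functions}

Let $H$ be infinite-dimensional. Fix orthogonal decompositions
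\[
H=\C\oplus K,\qquad K=K_0\oplus\ell^2,\qquad
K_0=\ell^2\oplus\ell^2\oplus K_1,
\]
where $K_1$ is a Hilbert space, possibly zero. For $y\in K$ and $j\ge1$, let
$a_j(y)$ and $b_j(y)$ be the coordinates of $y$ in the two copies of $\ell^2$
inside $K_0$. Let $(e_j)_{j\ge1}$ be the standard basis of the remaining
copy. The \emph{Siegel domain} is
\[
\mathcal D:=\{(s,x)\in\C\oplus K:\re s>\|x\|^2\}.
\]
The functions $\|x\|^2$ and $\re s$ agree on $\partial\mathcal D$, and the
second is larger inside. This does not contradict the maximality of
$\|x\|^2$, because $\mathcal D$ is unbounded. We shall make $\mathcal D$
bounded by a global change of coordinates.

Put $\Pi:=\{s\in\C:\re s\ge0\}$. We write $A\asymp B$ if $A/B$ lies between
two positive absolute constants. In this section $C$ and $c$ denote positive
absolute constants, which may change from line to line.

\begin{lemma}\label{lem:scalar}
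The entire functions
\[
E(s):=\int_0^1\frac{1-e^{-st}}t\,dt,\qquad
k(s):=2\int_0^1(1-t)e^{-st}\,dt=\frac{2(e^{-s}-1+s)}{s^2}
\]
satisfy, for $s\in\Pi$,
\[
|e^{E(s)}|\asymp1+|s|,\qquad |1-k(s)|\le|s|,\qquad |sk(s)|\le4,\qquad
\re k(s)\ge0.
\]
\end{lemma}

\begin{proof}
If $s=r\theta\in\Pi$ with $r\ge1$ and $|\theta|=1$, then
\[
E(s)=E(\theta)+\log r-\int_1^r\frac{e^{-\theta t}}t\,dt.
\]
Integration by parts bounds the modulus of the last integral by $2$. As $E$
is bounded on the closed unit disc, the first estimate follows. The next two
follow from $|e^{-s}-1|\le|s|$ on $\Pi$. Finally,
$\re k(it)=2(1-\cos t)/t^2\ge0$ for real $t\neq0$, and $k$ tends to zero at
infinity in $\Pi$. The minimum principle gives $\re k\ge0$ on $\Pi$.
\end{proof}

For $n\ge1$ and $y\in K$, put
\[
Q_n(y):=\sum_{j\ge n}a_j(y)b_j(y).
\]

\begin{lemma}\label{lem:curve}
There is an entire map $\gamma\colon\C\to K_0$ that is bounded on $\Pi$ and
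satisfies $Q_n(\gamma(s))=1-k(2^{-n}s)$ for all $n\ge1$ and $s\in\C$.
\end{lemma}

\begin{proof}
Define
\[
\alpha_j(s):=2^{-j/2}\exp\bigl(\tfrac12E(s)-E(2^{-j}s)\bigr),\qquad
\beta_j(s):=\frac{k(2^{-j-1}s)-k(2^{-j}s)}{\alpha_j(s)}.
\]
On each compact subset of $\C$, both sequences are uniformly $O(2^{-j/2})$.
Hence $\gamma:=((\alpha_j),(\beta_j),0)$ is an entire map into $K_0$. The
series for $Q_n(\gamma(s))$ telescopes, and $k(0)=1$ gives the stated
identity.

Let $s\in\Pi$, and put $t_j:=2^{-j}(1+|s|)$ and $m_j:=\min\{t_j,1/t_j\}$. By
Lemma~\ref{lem:scalar},
\[
|\alpha_j(s)|^2\asymp\frac{t_j}{(1+t_j)^2}\asymp m_j.
\]
The numerator of $\beta_j(s)$ has modulus at most $2t_j$. If $t_j\ge1$, then
$2^{-j}|s|\ge t_j/2$, so this modulus is also at most $24/t_j$. Thus
$|\alpha_j(s)|^2+|\beta_j(s)|^2\le Cm_j$. Since $\sum_jm_j\le4$, the map
$\gamma$ is bounded on $\Pi$.
\end{proof}

We next construct an entire function whose real part grows along this bounded
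curve. Its convergence rests on the same mechanism as that of the classical
series $\sum_nz_n^n$ on $\ell^2$.

\begin{lemma}\label{lem:entire}
The series
\[
f(y):=\sum_{n=1}^\infty\exp\bigl(n(Q_n(y)-1)\bigr)
\]
defines a holomorphic function on $K$. The quantity
$|s\,e^{-3f(\gamma(s)+h)}|$ is bounded on the set of all
$(s,h)\in\Pi\times K_0$ with $\|h\|\le\frac12(1+|s|)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $P_n$ be the orthogonal projection onto the coordinates $a_j,b_j$ with
$j\ge n$. Then $|Q_n(y)|\le\frac12\|P_ny\|^2$. If $Y\subset K$ is compact,
then $P_n\to0$ uniformly on $Y$. Hence, for all large $n$, the $n$th term of
the series has modulus at most $e^{-n/2}$ on
$\{y:\operatorname{dist}(y,Y)\le\frac12\}$. It follows that $f$ is
holomorphic on $K$ and bounded on each such set. This proves the second
assertion when $s$ is restricted to a bounded subset of $\Pi$.

Now let $2^N\le|s|<2^{N+1}$ with $N$ a large integer, and put
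$y:=\gamma(s)+h$. Since
$|Q_n(y)-Q_n(\gamma(s))|\le\|\gamma(s)\|\|h\|+\|h\|^2$,
Lemma~\ref{lem:curve} gives
\[
|Q_n(y)-1+k(2^{-n}s)|\le C2^{-N/2}\qquad(n\ge1).
\]
We estimate the terms of the series by Lemma~\ref{lem:scalar}. The errors
below are uniform in $n$, $s$ and $h$ as $N\to\infty$.
\begin{itemize}
\item If $n\le3N/4$, then $|k(2^{-n}s)|\le4\cdot2^{-N/4}$, so the $n$th term
is $1+o(1)$.
\item If $3N/4<n\le N+2$, then $\re k(2^{-n}s)\ge0$, so the $n$th term has
modulus at most $1+o(1)$.
\item If $n\ge N+3$, then $\re k(2^{-n}s)\ge3/4$, so the $n$th term has
modulus at most $e^{-n/2}$.
\end{itemize}
Consequently $\re f(y)\ge\frac34N-\frac14N-o(N)\ge\frac13N$ for large $N$,
and then $|se^{-3f(y)}|\le2^{N+1}e^{-N}\le2$.
\end{proof}

The automorphism below is a composition of two maps of shear type, as used in
$\C^n$ by Rosay and Rudin~\cite{RR88}. The third copy of $\ell^2$ is included
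for the sake of Theorem~\ref{main:counter}(2).

\begin{theorem}\label{thm:auto}
There is a biholomorphic map $\Phi$ of $H$ onto itself such that
$\Phi(\mathcal D)$ is bounded.
\end{theorem}

\begin{proof}
For $s\in\C$, define an operator $T(s)$ on $K$ by $T(s):=e^{-E(s)}I$ on $K_0$
and
\[
T(s)e_j:=\tau_j(s)e_j,\qquad
\tau_j(s):=\exp\bigl(\tfrac12E(2^{-j}s)-\tfrac12E(s)-2^{-j}s\bigr).
\]
The exponents are bounded on compact sets, uniformly in $j$. Thus $T(s)$ and
$T(s)^{-1}$ are entire functions of $s$ with values in the bounded operators
on $K$. For $s\in\Pi$ and $\xi:=\re s$, Lemma~\ref{lem:scalar} gives
\[
|\tau_j(s)|^2\asymp\frac{1+2^{-j}|s|}{1+|s|}\exp(-2^{1-j}\xi).
\]
It follows that
\begin{align}
\xi|\tau_j(s)|^2&\le C(1+2^{-j}\xi)\exp(-2^{1-j}\xi)\le C,
\label{eq:upper}\\
|\tau_j(s)|^2&\ge c\,2^{-j}\exp(-2^{1-j}\xi).\label{eq:lower}
\end{align}
Fix $\eta>0$ such that $\eta|e^{-E(s)}|\le\frac12(1+|s|)^{-1}$ on $\Pi$, and
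set
\[
\Phi(s,x):=\bigl(se^{-3f(y)},\,y\bigr),\qquad
\text{where }y:=\gamma(s)+\eta T(s)x.
\]
This map is holomorphic on $H$. It has the holomorphic inverse $(S,F)$ given
by
\begin{equation}\label{eq:inverse}
S(t,y):=te^{3f(y)},\qquad
F(t,y):=\eta^{-1}T(S(t,y))^{-1}\bigl(y-\gamma(S(t,y))\bigr).
\end{equation}

Let $(s,x)\in\mathcal D$, so that $\|x\|^2<\xi\le|s|$. The component $h$ of
$\eta T(s)x$ in $K_0$ satisfies $\|h\|\le\frac12(1+|s|)^{-1/2}$. The other
component is bounded by \eqref{eq:upper}, and $\gamma(s)$ is bounded by
Lemma~\ref{lem:curve}. Hence $y$ is bounded on $\mathcal D$. Since
$f(y)=f(\gamma(s)+h)$, Lemma~\ref{lem:entire} shows that the first coordinate
of $\Phi$ is also bounded on $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:counter}]
With $S$ and $F$ as in \eqref{eq:inverse}, put $u_0:=\|F\|^2$. This function
is nonnegative, real-analytic and plurisubharmonic on $H$, and
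\[
\langle L_{u_0}(a)h,h\rangle=\|DF(a)h\|^2.
\]
The differential of $(S,F)$ is invertible, so $DF(a)$ has a one-dimensional
kernel. By \eqref{eq:local}, $u_0$ is locally maximal. On the other hand, the
set $\{\re S>u_0\}=\Phi(\mathcal D)$ is nonempty, open and bounded. The
pluriharmonic function $\re S$ equals $u_0$ on its boundary and exceeds $u_0$
inside. Hence $u_0$ is not maximal, which proves (1).

For (2), let $\Omega:=\{\re S>1+u_0\}$. This is the image under $\Phi$ of a
translate of $\mathcal D$ contained in $\mathcal D$, so it is a bounded
domain. Let $a\in\Omega$, $s:=S(a)$ and $\xi:=\re s>1$. There are two indices
$j\ge1$ with $\xi\le2^j<4\xi$. For these indices, \eqref{eq:lower} gives
$|\tau_j(s)|^2\ge c/\xi$. Let $h$ lie in the span of the two corresponding
vectors $e_j$. The function $S$ is constant in the direction $h$, so
\eqref{eq:inverse} gives $DF(a)h=\eta^{-1}T(s)^{-1}h$. Therefore
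$\langle L_{u_0}(a)h,h\rangle\le C_0\xi\|h\|^2$, with $C_0>0$ independent
of $a$. This two-dimensional span meets the kernel of every $\ell\in H^*$
nontrivially. Hence
\[
\lambda_2(L_{u_0})\le C_0\re S\qquad\text{on }\Omega.
\]

Given $\eps$ and $\kappa$, put $b:=1+C_0/\eps$ and
$u:=u_0+\kappa b\re S$. Then $L_u=L_{u_0}$, so $u$ is plurisubharmonic and
locally maximal. Since $0\le u_0<\re S$ on $\Omega$, we have
$\kappa u\ge(b-1)\re S>0$ there, and thus $\lambda_2(L_u)\le\eps|u|$.
Finally, $G:=\{\re S>2+u_0\}$ is a comparison set in $\Omega$. The
pluriharmonic function $(1+\kappa b)\re S-2$ equals $u$ on $\partial G$ and
exceeds $u$ on $G$. Hence $u$ is not maximal.
\end{proof}

\begin{remark}
The function $(s,x)\mapsto\|x\|^2$ is maximal on $H$ by
Theorem~\ref{main:global}, and its composition with $\Phi^{-1}$ is not. Thus
maximality is not invariant under holomorphic automorphisms of $H$.
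\end{remark}

\section{The analytic Radon--Nikod\'ym property}

We use the following observation, which is a form of Walsh's translation
argument~\cite{Wal68}. Let $\rho\colon X\to\mathbb R$ be uniformly
continuous, with modulus of continuity $m$, and suppose that $\rho$ has a
plurisubharmonic minorant. Put
\[
P\rho:=\sup\{v\in\PSH(X):v\le\rho\}.
\]
If $v$ belongs to this family, then so does $v(\cdot+h)-m(\|h\|)$. Hence
$P\rho$ is finite and has modulus of continuity at most $m$. Being a
continuous supremum of plurisubharmonic functions, it is plurisubharmonic.

\begin{proof}[Proof of Theorem~\ref{main:banach}]
Assume (1). If $u$ is bounded on $\overline G$ and $v$ is a competitor on
$G$, then $v-u$ is bounded above by Lemma~\ref{lem:basic}(1). Thus (2)
follows from Proposition~\ref{prop:bounded}. Clearly (2) implies (3).

Suppose that (1) fails. Then there is a holomorphic map $f\colon\D\to X$,
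with $f(0)=0$ and $\|f\|\le1$, whose radial limits fail to exist on a set of
positive measure. Hence, for some $0<\eta<1$, the Borel set
\[
A:=\Bigl\{\theta\in\partial\D:
\limsup_{r,r'\nearrow1}\|f(r\theta)-f(r'\theta)\|>2\eta\Bigr\}
\]
has positive measure. Let $\omega$ be the Poisson integral of the indicator
function of $\partial\D\setminus A$. Then $\omega(0)<1$. Put
$N:=(\log4)/(1-\omega(0))$ and
\[
\rho(z):=\inf_{\zeta\in\D}\bigl(\log^+\|z-f(\zeta)\|+N\omega(\zeta)\bigr).
\]
This function is $1$-Lipschitz, and
\begin{equation}\label{eq:rho}
\log^+(\|z\|/2)\le\rho(z)\le\log^+\|z\|+N\omega(0).
\end{equation}
Therefore $u:=P\rho$, an extremal function of Siciak type, is Lipschitz and
plurisubharmonic, and $u(z)\ge\log^+(\|z\|/2)$. For large $R$, the constant
$\log(R/2)$ is a competitor on $B(0,R)$ that exceeds $u(0)$. Thus $u$ is not
maximal. We show that $u$ is maximal on every open ball $B$ of radius $\eta$,
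so that (3) fails.

Let $V$ be the gluing of $u$ and a competitor on a comparison set in $B$. Then
$V\in\PSH(X)$, $V\ge u\ge0$, and $V=u\le\rho$ outside $B$. It suffices to
prove that $V\le\rho$ everywhere, since then $V\le P\rho=u$.

First, $V\le N$ on $\overline{B(0,2)}$. Indeed, \eqref{eq:rho} gives
$V\le\log4+N\omega(0)=N$ on $\overline{B(0,4)}\setminus B$. If $B$ meets
$\overline{B(0,2)}$, then $\overline B\subset\overline{B(0,4)}$, and
Lemma~\ref{lem:basic}(1) extends the bound to $B$.

Fix $h$ with $\|h\|\le1$. The function $q(\zeta):=V(f(\zeta)+h)$ is
subharmonic on $\D$ and satisfies $0\le q\le N$. By Littlewood's
theorem~\cite{Lit28}, a bounded subharmonic function on $\D$ has radial
limits almost everywhere. Denote those of $q$ by $q^*$. If $\theta\in A$,
there are $r_n\nearrow1$ with $f(r_n\theta)+h\notin B$, because $B$ has
diameter $2\eta$. For these radii,
\[
q(r_n\theta)\le\rho(f(r_n\theta)+h)\le N\omega(r_n\theta).
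\]
By Fatou's theorem, $\omega$ has radial limit zero almost everywhere on $A$.
Hence $q^*=0$ almost everywhere on $A$, while $q^*\le N$ elsewhere. By bounded
convergence, $q$ is at most the Poisson integral of $q^*$. Thus
\[
V(f(\zeta)+h)\le N\omega(\zeta)\qquad(\zeta\in\D,\ \|h\|\le1).
\]

Finally, fix $\zeta\in\D$ and a unit vector $e$. The function
$t\mapsto V(f(\zeta)+te)-\log|t|$ is subharmonic for $t\neq0$, bounded above
on $|t|\ge1$ by \eqref{eq:rho}, and at most $N\omega(\zeta)$ on $|t|=1$. By
the maximum principle it is at most $N\omega(\zeta)$ on $|t|\ge1$. Hence
$V(z)\le\log^+\|z-f(\zeta)\|+N\omega(\zeta)$ for all $z$ and $\zeta$, that
is, $V\le\rho$.
\end{proof}

\section{Viscosity solutions}

We first prove part (2) of Theorem~\ref{main:viscosity}. The proof inserts a
plurisubharmonic envelope between the two convolutions of Lasry and
Lions~\cite{LL86}. Second differences of the envelope are estimated by
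averaging translates, in the manner of Bedford and Taylor~\cite{BT76}. We use
the following fact from~\cite{LL86}: a continuous function $Q$ on a Hilbert
space is of class $C^{1,1}$ if $C\|z\|^2+Q$ and $C\|z\|^2-Q$ are convex for
some constant $C$.

\begin{proof}[Proof of Theorem~\ref{main:viscosity}\textup{(2)}]
Suppose that $\phi$ touches $u$ from below at $a$ and that
$\phi-c\|z\|^2$ is plurisubharmonic, where $c>0$. For all small $r$, the
function $\phi+c(r^2-\|z-a\|^2)$ is a competitor on $B(a,r)$ that exceeds $u$
at $a$. Hence $u$ is not maximal on any neighborhood of $a$.

Conversely, suppose that $u$ is not maximal on any neighborhood of some point,
which we take to be $0$. Choose $r>0$ such that $u$ is defined and uniformly
continuous on $\overline{B(0,4r)}$. After adding a constant, we may assume
that $0\le u\le M$ there. Gluing gives a plurisubharmonic function $V$, equal
to $u$ outside $B(0,r)$, such that $V(z_0)>u(z_0)+3\eps$ for some
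$z_0\in B(0,r)$ and $\eps>0$. By Lemma~\ref{lem:basic}(1), $V\le M$ on
$B(0,r)$.

We first pass to functions on all of $H$. Put $\nu(z):=M(\|z\|-2r)/r$. Let
$U:=\max\{u,\nu\}$ on $B(0,4r)$ and $U:=\nu$ outside $B(0,3r)$. The two
formulas agree on the overlap. Thus $U$ is plurisubharmonic and uniformly
continuous on $H$, and $U=u$ on $\overline{B(0,2r)}$. Redefine $V$ to be $U$
outside $B(0,2r)$, so that $V\in\PSH(H)$. The function
$\rho:=U+\max\{0,-\nu\}$ is uniformly continuous, satisfies $V\le\rho$ on
$H$, and equals $u$ on $\partial B(0,2r)$.

The modulus of continuity $m$ of $\rho$ is subadditive. Hence there is
$\mu>0$ with $m(t)\le\eps+\mu t^2$ for all $t\ge0$. With $P$ as in Section~5,
define
\begin{gather*}
\rho_\mu(z):=\inf_{h\in H}\bigl(\rho(z+h)+\mu\|h\|^2\bigr),\qquad
W:=P\rho_\mu,\\
Q(z):=\sup_{h\in H}\bigl(W(z+h)-2\mu\|h\|^2\bigr).
\end{gather*}
We have $\rho-\eps\le\rho_\mu\le\rho$, so $V-\eps\le W\le\rho$. All three
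functions have modulus of continuity at most $m$. In particular
$W\le Q\le W+\eps$, and
\begin{equation}\label{eq:sandwich}
V-\eps\le Q\le\rho+\eps.
\end{equation}
The function $Q$ is a continuous supremum of plurisubharmonic functions, so
it is plurisubharmonic.

We claim that $Q\in C^{1,1}$. The function $\rho_\mu-\mu\|z\|^2$ is an
infimum of affine functions, and hence concave. Therefore, for fixed $h$,
\[
z\longmapsto\tfrac12\bigl(W(z+h)+W(z-h)\bigr)-\mu\|h\|^2
\]
is a plurisubharmonic minorant of $\rho_\mu$, and so it is at most $W$. This
shows that the continuous function $W-\mu\|z\|^2$ is concave. By the
parallelogram law,
\[
Q(z)-2\mu\|z\|^2
=\sup_{h\in H}\bigl(W(z+h)-\mu\|z+h\|^2-\mu\|z-h\|^2\bigr).
\]
The expression in parentheses is jointly concave in $(z,h)$, so the supremum
is concave in $z$. Also $Q+2\mu\|z\|^2$ is a supremum of affine functions,
and hence convex. This proves the claim.

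By \eqref{eq:sandwich}, $Q-u$ exceeds $2\eps$ at $z_0$ and is at most $\eps$
on $\partial B(0,2r)$. Choose $c>0$ with $4cr^2\le\eps/2$. By
Theorem~\ref{thm:variational}(1), there is a continuous real-linear
functional $\psi$ with $|\psi|\le\eps/4$ on $\overline{B(0,2r)}$ such that
$Q+c\|z\|^2+\psi-u$ attains its maximum on this ball. The maximum point is
interior. After subtraction of a constant, the strongly plurisubharmonic
$C^{1,1}$ function $Q+c\|z\|^2+\psi$ touches $u$ from below at that point.
\end{proof}

The next example proves Theorem~\ref{main:viscosity}(1). It exploits a gap
between first and second order smoothness in Hilbert space. A related gap in
approximation theory was found by Nemirovskii and Semenov~\cite{NS73}.

\begin{example}\label{ex:viscosity}
For $t\in\C\setminus\{0\}$, let
\[
\psi(t):=\re\bigl(t^2|t|^{i/4}\bigr)+\tfrac12|t|^2,
\]
and put $\psi(0):=0$. This function is even and of class $C^1$, with
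$\nabla\psi(0)=0$, and its second derivatives are bounded away from the
origin. Hence $\nabla\psi$ is Lipschitz. For $t\ne0$,
\[
\bigl|\partial_t\partial_{\bar t}\bigl(t^2|t|^{i/4}\bigr)\bigr|
=\tfrac18\bigl|2+\tfrac i8\bigr|<\tfrac13,
\]
so $\psi-\frac16|t|^2$ is subharmonic on $\C$.

Let $z_j$ be the coordinates of $z$ in an orthonormal basis of $H$, and set
$u(z):=\sum_j\psi(z_j)$. Then $u$ is of class $C^{1,1}$, with gradient
$(\nabla\psi(z_j))_j$. Summing the submean inequalities shows that
$u-\frac16\|z\|^2$ is plurisubharmonic. Since $u$ touches itself from below,
the first paragraph of the preceding proof shows that $u$ is not maximal on
any nonempty open set.

Nevertheless, $u$ is a viscosity solution. The condition on functions
touching from above holds by Lemma~\ref{lem:basic}(3). Let a $C^2$ function
$\phi$ touch $u$ from below at $a$. Take distinct basis vectors $e_n$. The
corresponding coordinates $a_n$ of $a$ tend to zero. Given $\eps>0$, Taylor's
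formula gives, for all sufficiently small $t\in\C$ and all $n$,
\begin{align*}
D^2\phi(a)(te_n,te_n)-\eps|t|^2
&\le\phi(a+te_n)+\phi(a-te_n)-2\phi(a)\\
&\le\psi(a_n+t)+\psi(a_n-t)-2\psi(a_n).
\end{align*}
The last expression tends to $2\psi(t)$ as $n\to\infty$. For $r>0$,
\[
2\psi(r)=r^2\bigl(1+2\cos(\tfrac14\log r)\bigr),\qquad
2\psi(ir)=r^2\bigl(1-2\cos(\tfrac14\log r)\bigr).
\]
Each of these equals $-r^2$ for some arbitrarily small values of $r$. Hence
\[
\limsup_{n\to\infty}D^2\phi(a)(e_n,e_n)\le-1,\qquad
\limsup_{n\to\infty}D^2\phi(a)(ie_n,ie_n)\le-1.
\]
It follows that $\inf\sigma(L_\phi(a))\le-\frac12$.
\hfill$\Box$
\end{example}

\begin{example}\label{ex:continuous}
There is a continuous strongly plurisubharmonic function on $\ell^2$ that is
nowhere touched from below by a locally uniformly continuous plurisubharmonic
function. Thus Theorem~\ref{main:viscosity}(2) does not extend to all
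continuous functions.

For $j\ge1$, choose a finite set $Z_j\subset\C\setminus\{0\}$ such that every
point of $\D$ is within distance $1/j$ of $Z_j$. Around the points
$\tau\in Z_j$, take disjoint discs of radius less than $\min\{1,|\tau|/2\}$.
Let $0\le\theta_\tau\le1$ be smooth, compactly supported in the disc about
$\tau$, and equal to $1$ near $\tau$. Put
\[
\psi_j(t):=|t|^2+\sum_{\tau\in Z_j}
\max\bigl\{c_j\theta_\tau(t)\log|t-\tau|,\,-2|\tau|^2\bigr\}.
\]
If $c_j>0$ is small enough, then $\psi_j-\frac12|t|^2$ is subharmonic.
Moreover, $\psi_j$ is continuous, $|\psi_j(t)|\le8|t|^2$, and
$\psi_j(\tau)=-|\tau|^2$ for $\tau\in Z_j$. Hence
$u(z):=\sum_j\psi_j(z_j)$ is continuous on $\ell^2$, and
$u-\frac12\|z\|^2$ is plurisubharmonic.

Suppose that $\phi$ is uniformly continuous near $a$ and touches $u$ from
below at $a$. Fix a small $r>0$. For $|t|=r$, choose $\tau_j\in Z_j$ with
$|\tau_j-t|\le1/j$. Since $a_j\to0$, we have, uniformly in $t$ as
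$j\to\infty$,
\[
\phi(a+te_j)\le u\bigl(a+(\tau_j-a_j)e_j\bigr)+o(1)=\phi(a)-r^2+o(1).
\]
Thus $\phi$ violates the submean inequality at $a$.
\hfill$\Box$
\end{example}

\section{Open problems}

\begin{question}
Can the one-sided bound on $u$ be omitted in case (c) of
Theorem~\ref{main:global}? Our proof uses it to make the weight in
Lemma~\ref{lem:apriori} an affine function of $u$.
\end{question}

\begin{question}
Let $u\in\PSH(H)\cap C^2(H)$ be locally maximal and bounded above on every
bounded subset of $H$. Must $u$ be maximal? Theorem~\ref{main:counter}(2)
shows that an upper bound is not enough on a bounded domain. The question
resembles B\l ocki's problem on the locality of maximality for arbitrary
plurisubharmonic functions in $\C^n$ (see~\cite{NN26}), which our results do
not decide.
\end{question}

\begin{thebibliography}{99}

\bibitem{ACPV} P. \AA hag, R. Czy\.z, A. Per\"al\"a and J. Virtanen,
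\emph{Maximal plurisubharmonic functions and Fujii--Seo determinants in
Hilbert spaces}, arXiv:2605.10742 (2026).

\bibitem{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a
complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BD82} A. V. Bukhvalov and A. A. Danilevich, \emph{Boundary
properties of analytic and harmonic functions with values in a Banach space},
Mat. Zametki \textbf{31} (1982), 203--214.

\bibitem{DG01} R. Deville and N. Ghoussoub, \emph{Perturbed minimization
principles and applications}, Handbook of the Geometry of Banach Spaces,
Vol.~I, North-Holland, Amsterdam, 2001, 393--435.

\bibitem{DP26a} Thai Duong Do and Pham Hoang Hiep, \emph{Local-to-global
maximality for plurisubharmonic functions with locally analytic
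singularities}, arXiv:2610.05937 (2026).

\bibitem{DP26b} Thai Duong Do and Pham Hoang Hiep, \emph{Comparison
principles for local plurisubharmonic potentials on complex manifolds and
applications}, arXiv:2610.05948 (2026).

\bibitem{GLM89} N. Ghoussoub, J. Lindenstrauss and B. Maurey, \emph{Analytic
martingales and plurisubharmonic barriers in complex Banach spaces}, Banach
Space Theory (Iowa City, 1987), Contemp. Math. \textbf{85}, Amer. Math. Soc.,
1989, 111--130.

\bibitem{GM89} N. Ghoussoub and B. Maurey, \emph{Plurisubharmonic martingales
and barriers in complex quasi-Banach spaces}, Ann. Inst. Fourier (Grenoble)
\textbf{39} (1989), 1007--1060.

\bibitem{LL86} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization
in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem{Lit28} J. E. Littlewood, \emph{On functions subharmonic in a
circle~II}, Proc. London Math. Soc. (2) \textbf{28} (1928), 383--394.

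\bibitem{Muj86} J. Mujica, \emph{Complex Analysis in Banach Spaces},
North-Holland, Amsterdam, 1986.

\bibitem{NS73} A. S. Nemirovskii and S. M. Semenov, \emph{On polynomial
approximation of functions on Hilbert space}, Math. USSR-Sb. \textbf{21}
(1973), 255--277.

\bibitem{NN26} Nguyen Quang Dieu and Nguyen Thi Minh Thao, \emph{Maximal
plurisubharmonic functions on complex manifolds}, arXiv:2611.39606 (2026).

\bibitem{RR88} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^n$
to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{Sad81} A. Sadullaev, \emph{Plurisubharmonic measures and capacities
on complex manifolds}, Russian Math. Surveys \textbf{36} (1981), no.~4,
61--119.

\bibitem{Ste78} C. Stegall, \emph{Optimization of functions on certain
subsets of Banach spaces}, Math. Ann. \textbf{236} (1978), 171--176.

\bibitem{Wal68} J. B. Walsh, \emph{Continuity of envelopes of
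plurisubharmonic functions}, J. Math. Mech. \textbf{18} (1968), 143--148.

\end{thebibliography}

\end{document}
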